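\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\spr}{\mathfrak s(\mathfrak{pr})}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tp}{tp}

\title{MAD families of size $\omega_1$ with pseudocompact hyperspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corral and Rodrigues used $\diamondsuit(\mathfrak b)$ to construct a MAD family of size $\omega_1$ whose Isbell--Mr\'owka space has a pseudocompact Vietoris hyperspace. We obtain such a family without guessing principles, from $\mathfrak b=\spr=\omega_1$, and hence from either $\mathfrak d=\omega_1$ or $\non(\mathcal M)=\omega_1$. Moreover, all powers of its hyperspace are pseudocompact. It follows that, unless $\mathfrak s=\omega_1<\spr$, the necessary condition $\mathfrak a=\omega_1$ can replace $\diamondsuit(\mathfrak b)$ in their theorem. We also show that, consistently, some tight MAD family of size $\omega_1$ has a non-pseudocompact hyperspace. This solves a problem of Rodrigues and Tomita.
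\end{abstract}

\maketitle

\section{Introduction}

The \emph{Vietoris hyperspace} $\exp(X)$ of a $T_1$ space $X$ consists of the nonempty closed subsets of $X$. A subbase for its topology is formed by the sets
$$U^+=\{F:F\subseteq U\}\quad\text{and}\quad U^-=\{F:F\cap U\neq\emptyset\},$$
where $U\subseteq X$ is open. We call a space \emph{pseudocompact} when it carries no unbounded continuous real function. Ginsburg \cite{Gi} asked which spaces have a pseudocompact hyperspace.

This problem is already difficult for Isbell--Mr\'owka spaces. Let $\cA$ be an infinite almost disjoint family of infinite subsets of $\omega$. In the space $\Psi(\cA)=\omega\cup\cA$ the integers are isolated, and the basic neighborhoods of $a\in\cA$ are the sets $\{a\}\cup(a\setminus n)$. This space is pseudocompact exactly when $\cA$ is maximal (MAD). The family $\cA$ is itself called \emph{pseudocompact} when $\exp(\Psi(\cA))$ is. We write $\cI(\cA)$ for the ideal generated by $\cA$ and the finite sets, and we call the sets outside this ideal \emph{positive}. The family is \emph{tight} if, given countably many positive sets, some member of $\cA$ has infinite intersection with each of them.

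Hru\v s\'ak, Hern\'andez-Hern\'andez and Mart\'inez-Ruiz \cite{HHM} proved that all MAD families are pseudocompact under $\mathfrak p=\mathfrak c$, and asked whether a pseudocompact one exists in ZFC. Corral and Rodrigues \cite{CR} constructed one under $\mathfrak{ap}=\mathfrak c$, and one of size $\omega_1$ under $\diamondsuit(\mathfrak b)$. Rodrigues and Ynone \cite{RY} have since weakened the first hypothesis to $\mathfrak b=\mathfrak c$. Our subject is the second result. Other examples of size $\omega_1$ were obtained by forcing in \cite{RT,GHRTT}, and it is proved in \cite{CRfin} that every MAD family of size less than $\mathfrak s$ is pseudocompact. Two questions arise.

\begin{question}\label{q1}
Does $\mathfrak a=\omega_1$ imply that some MAD family of size $\omega_1$ is pseudocompact?
\end{question}

\begin{question}\label{q2}
Must every MAD family of size $\omega_1$ be pseudocompact?
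\end{question}

Our work on Question \ref{q1} involves Raghavan's variant $\spr$ of the splitting number \cite{Ra}. This is the least size of a family $\mathcal S\subseteq\omega^\omega$ such that, for every infinite $X\subseteq\omega$, some $f\in\mathcal S$ takes every value infinitely often on $X$. It satisfies
$$\mathfrak s\leq\spr\leq\min\{\mathfrak d,\non(\mathcal M),\non(\mathcal N)\}.$$
Indeed, the functions that work for a given $X$ form a comeager set of full measure. Also, if $X$ meets almost every interval of an interval partition, then any labelling of the intervals that uses each number infinitely often works for $X$.

\begin{theorem}\label{main}
Assume $\mathfrak b=\spr=\omega_1$, or assume $\diamondsuit(\mathfrak b)$. Then every countably infinite almost disjoint family extends to a MAD family $\cA$ of size $\omega_1$ such that all powers of $\exp(\Psi(\cA))$ are pseudocompact.
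\end{theorem}

The first hypothesis follows from each of $\mathfrak d=\omega_1$, $\non(\mathcal M)=\omega_1$ and $\mathfrak b=\non(\mathcal N)=\omega_1$, and it places no restriction on $\mathfrak c$. Theorem \ref{main} answers Question \ref{q1} positively except when $\mathfrak s=\omega_1<\spr$. We do not settle that case, nor the existence of a pseudocompact MAD family in ZFC.

Question \ref{q2} is part of \cite[Problem 2]{RT} and is mentioned as open in \cite{CR}. A consistent non-pseudocompact MAD family of size less than $\mathfrak c$ is constructed in \cite{GHRTT}. In the last section we obtain one of size $\omega_1$ that is even tight. So Theorem \ref{main} cannot be proved just by producing a tight family.

The closest predecessor of our construction is Pelayo G\'omez's proof that $\mathfrak d=\omega_1$ yields a tight MAD family of size $\omega_1$ \cite{PG}. As in that proof, we treat an initial segment of the family by bounding finite intersections, and we make all later members leave room for one another. Without a dominating family, this room has to be found in a different way. For cardinal invariants see \cite{Bl}, and for forcing see \cite{Ku}.

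\section{A sufficient condition for pseudocompactness}

For a sequence $C$ of nonempty finite subsets of $\omega$, let $\pi_C(X)=\{n:C(n)\cap X\neq\emptyset\}$. A family of sets is \emph{centered} if its finite subfamilies have infinite intersection.

\begin{definition}
An almost disjoint family $\{a_\alpha:\alpha<\omega_1\}$ is \emph{diagonally tight} if, for every sequence $\vec X=(X_\xi:\xi<\omega_1)$ of positive sets, the set
$$D(\vec X)=\{\delta<\omega_1:\forall\xi<\delta\ \ |a_\delta\cap X_\xi|=\omega\}$$
is stationary.
\end{definition}

Such a family is tight, and therefore MAD. The next proof uses the greedy choice of centered traces from \cite{CR}.

\begin{proposition}\label{criterion}
If $\cA$ is diagonally tight, then all powers of $\exp(\Psi(\cA))$ are pseudocompact.
\end{proposition}

\begin{proof}
Let $C^i$, for $i\in\omega$, be sequences of nonempty finite subsets of $\omega$. We find a free ultrafilter $p$ such that every $C^i$ has a $p$-limit in $\exp(\Psi(\cA))$. This is enough. The nonempty finite subsets of $\omega$ are dense in the hyperspace, and countably many basic open subsets of a power involve only countably many coordinates. So if $\varphi$ were continuous and unbounded on a power, we would get points $z_n$ with $|\varphi(z_n)|>n$ that have a $p$-limit, which is absurd.

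The clubs and the sets $D(\vec X)$ generate a proper countably complete filter $\mathcal H$ on $\omega_1$. Indeed, if $\vec X$ lists all terms of the sequences $\vec X^j$, $j\in\omega$, then $D(\vec X)\setminus\bigcap_jD(\vec X^j)$ is nonstationary. As $\omega_1$ is not measurable, there are pairwise disjoint sets $S_i$, $i\in\omega$, each of which meets every member of $\mathcal H$.

By taking a pseudointersection of a decreasing sequence, find an infinite $J\subseteq\omega$ such that for each $i$ one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\bigcup_{n\in J}C^i(n)\in\cI(\cA)$;
\item $\bigcup_{n\in F}C^i(n)$ is positive for every infinite $F\subseteq J$.
\end{enumerate}
Define a continuous increasing chain $(\cF_\delta:\delta<\omega_1)$ of countable centered families, starting with $\cF_0=\{J\}$. If $\delta\in S_i$ and $\cF_\delta\cup\{\pi_{C^i}(a_\delta\setminus k):k\in\omega\}$ is centered, let this family be $\cF_{\delta+1}$. In all other cases let $\cF_{\delta+1}=\cF_\delta$. Let $p$ be a free ultrafilter containing every $\cF_\delta$.

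Fix $i$, write $C=C^i$, and put
$$L=\{k\in\omega:\pi_C(\{k\})\in p\}\cup\{a\in\cA:\forall k\ \ \pi_C(a\setminus k)\in p\}.$$
Then $L$ is closed, and $\pi_C(U)\in p$ whenever $U$ is open and meets $L$. Now let $U\supseteq L$ be open and let $Y=\bigcup_{n\in J}C(n)\setminus U$.

We claim that $Y\in\cI(\cA)$. Otherwise (ii) holds. Let $\vec X$ list $Y$ and the sets $\bigcup_{n\in F}C(n)$, where $F\subseteq J$ is a finite intersection of members of $\bigcup_\delta\cF_\delta$. For club many $\delta$, both $Y$ and all the sets coming from $\cF_\delta$ are listed before $\delta$. Take such a $\delta$ in $S_i\cap D(\vec X)$. The sets $\pi_C(a_\delta\setminus k)$ were added at step $\delta$, so $a_\delta\in L$, and hence $a_\delta\subseteq^*U$. But $a_\delta\cap Y$ is infinite. This proves the claim.

For $k\in Y$ we have $\pi_C(\{k\})\notin p$, so $\pi_C(s)\notin p$ for every finite $s\subseteq Y$. If $a\in\cA\cap L$, then $Y\cap a$ is finite. If $a\in\cA\setminus L$, then $\pi_C(a\setminus k)\notin p$ for some $k$. In both cases $\pi_C(Y\cap a)\notin p$. By the claim $\pi_C(Y)\notin p$, and so $\{n:C(n)\subseteq U\}\in p$. In particular $U$ cannot be empty. Hence $L\neq\emptyset$, and $L$ is a $p$-limit of $C$.
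\end{proof}

The usual construction of a tight family from $\diamondsuit(\mathfrak b)$ (see \cite{MHD,HG}) meets this condition. The principle says that for every Borel $F:2^{<\omega_1}\to\omega^\omega$ there are $g_\delta\in\omega^\omega$, $\delta<\omega_1$, such that $\{\delta:g_\delta\not\leq^*F(f\restriction\delta)\}$ is stationary for each $f\in2^{\omega_1}$. From now on, fix surjections $e_\alpha:\omega\to\alpha$ for $0<\alpha<\omega_1$.

\begin{proposition}[$\diamondsuit(\mathfrak b)$]\label{diamond}
Every almost disjoint family $\{a_n:n\in\omega\}$ extends to a diagonally tight family.
\end{proposition}

\begin{proof}
Under a standard coding, valid on a club of levels $\delta$, each $t\in2^\delta$ represents a sequence $(A_\xi,X_\xi:\xi<\delta)$ of subsets of $\omega$. Put
$$F(t)(k)=\max_{j\leq k}\ \min\Big(X_{e_\delta(j)}\setminus\big(k\cup\textstyle\bigcup_{i\leq k}A_{e_\delta(i)}\big)\Big),$$
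with $\min\emptyset=0$. Let $(g_\delta)$ be given by $\diamondsuit(\mathfrak b)$. For $\delta\geq\omega$ let $a_\delta=\bigcup_k\big(g_\delta(k)\setminus\bigcup_{i\leq k}a_{e_\delta(i)}\big)$, after enlarging $g_\delta$ so that this set is infinite. The resulting family is almost disjoint. Suppose that all terms of $\vec X$ are positive and that $t$ codes $(a_\xi,X_\xi:\xi<\delta)$. If $g_\delta(k)>F(t)(k)$, then $a_\delta$ meets $X_{e_\delta(j)}\setminus k$ for all $j\leq k$. Hence $g_\delta\not\leq^*F(t)$ implies $\delta\in D(\vec X)$.
\end{proof}

\section{Small pseudocompact MAD families without diamonds}

\begin{theorem}[$\mathfrak b=\spr=\omega_1$]\label{cocountable}
Every countably infinite almost disjoint family extends to a MAD family $\cA$ of size $\omega_1$ such that each positive set has infinite intersection with all but countably many members of $\cA$.
\end{theorem}

For such a family every $D(\vec X)$ contains a club. So Theorem \ref{main} follows from Theorem \ref{cocountable} and Propositions \ref{criterion} and \ref{diamond}.

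The plan is to define sets $b_\alpha$ which need not be almost disjoint, and then to remove from each of them tails of the earlier members of the family. Lemma \ref{free} will show that enough of $b_\alpha$ survives.

Assume $\mathfrak b=\spr=\omega_1$. Fix an unbounded family $\{g_\alpha:\alpha<\omega_1\}$ and a Hausdorff gap $(A_\alpha,B_\alpha:\alpha<\omega_1)$; see \cite{Sc}. Thus both sequences are $\subseteq^*$-increasing, every $A_\alpha\cap B_\beta$ is finite, and for each $\tau\subseteq\omega$ the set $(A_\alpha\setminus\tau)\cup(B_\alpha\cap\tau)$ is infinite for all large $\alpha$.

Given infinite sets $E_\alpha\subseteq\omega$ and $x\in\omega$, write
$$\lambda_\alpha(x)=|E_\alpha\cap x|,\qquad F_\alpha(x)=\{e_\alpha(j):j<\lambda_\alpha(x)\},$$
with $F_0(x)=\emptyset$. The sets $F_\alpha(x)$ increase with $x$, their union is $\alpha$, and $|F_\alpha(x)|\leq\lambda_\alpha(x)\leq x$.

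\begin{lemma}\label{schedule}
The sets $E_\alpha$, $\alpha<\omega_1$, can be chosen so that whenever $\beta\in F_\alpha(x)$:
\begin{enumerate}[label=(\alph*)]
\item $E_\alpha\setminus x\subseteq E_\beta$;
\item $F_\alpha(x)\cap\beta\subseteq F_\beta(x)$;
\item $A_\beta\setminus x\subseteq A_\alpha$ and $B_\beta\cap A_\alpha\subseteq x$;
\item $m\,l^3\,2^{-l}<2^{-m^2}$, where $m=\lambda_\alpha(x)$ and $l=\lambda_\beta(x)$.
\end{enumerate}
In addition, they can be chosen to satisfy:
\begin{enumerate}[label=(\alph*),start=5]
\item if $W_n\subseteq\omega\setminus n$ are finite and nonempty, then for every large enough $\gamma$ there are infinitely many $n$ with $E_\gamma\cap[n,\max W_n]=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $E_\beta$ has been chosen for $\beta<\alpha$. By (a), these sets are $\subseteq^*$-decreasing. Choose $E_\alpha=\{t_0<t_1<\cdots\}$ with $t_j\geq g_\alpha(j)$. If $\alpha>0$, let $u_j=\{e_\alpha(i):i\leq j\}$ and take $t_j\in\bigcap_{\beta\in u_j}E_\beta$ so large that (b)--(d) hold for all $x>t_j$, with $u_j$ in place of $F_\alpha(x)$ and with $m=j+1$. Since $\lambda_\alpha(x)=j+1$ means $t_j<x\leq t_{j+1}$, this gives (a)--(d).

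Suppose that (e) fails for a sequence $(W_n)$, and let $h$ be increasing with $h(n)\geq\max W_n$. As the sets $E_\alpha$ decrease, each of them meets $[n,h(n)]$ for almost all $n$. Its enumeration therefore satisfies $t_{j+1}\leq h(t_j+1)$ for almost all $j$. Put $H(0)=0$ and $H(j+1)=h(H(j)+1)$. Then every $g_\alpha$ is eventually bounded by $j\mapsto H(2j)$, a contradiction.
\end{proof}

For $n$ as in (e), the function $\lambda_\gamma$ is constant on $W_n$, with value at most $n$. These values tend to infinity with $n$. Let $\mathcal S$ witness $\spr=\omega_1$, and let $\{f_\xi:\xi<\omega_1\}$ list the functions $f$ and $f\circ\lambda_\gamma$, for $f\in\mathcal S$ and $\gamma<\omega_1$. We obtain the following form of block splitting (compare \cite{KW}):
\begin{enumerate}[label=(\alph*),start=6]
\item if $W_n\subseteq\omega\setminus n$ are finite and nonempty, then there is $\xi$ such that, for every $c\in\omega$, the function $f_\xi$ is constantly $c$ on $W_n$ for infinitely many $n$.
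\end{enumerate}

Let $\{\Sigma_c:c\in\omega\}$ list all finite families of finite subsets of $\omega$. For a finite set $u=\{\zeta_0<\dots<\zeta_{r-1}\}\subseteq\omega_1$ put
$$\tp_{u,m}(x)=\sum_{i<r}\big(f_{\zeta_i}(x)\bmod2^m\big)\,2^{mi}.$$
This number determines $f_\zeta(x)$ modulo $2^m$ for each $\zeta\in u$. It is less than $2^{m^2}$ when $|u|\leq m$.

We can now define $b_\alpha$. Given $x$, let $m=\lambda_\alpha(x)$. Put $x\in b_\alpha$ if and only if there are $\xi,\eta,\varepsilon\in F_\alpha(x)$ such that $\xi<\eta$ and
\begin{gather}
|\Sigma_{f_\xi(x)}|\leq2^{m^2}\quad\text{and}\quad A_\alpha\cap\lambda_\eta(x)\in\Sigma_{f_\xi(x)},\label{one}\\
f_\varepsilon(\lambda_\eta(x))=\tp_{F_\alpha(x)\cap\eta,\,m}(x).\label{two}
\end{gather}
On suitable finite subsets of a given infinite set, the gap will make \eqref{one} fail for small $\eta$, while \eqref{two} will admit only a small proportion of the points for large $\eta$.

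\begin{lemma}\label{free}
Let $X_i\subseteq\omega$, $i\in\omega$, be infinite. There are an infinite ordinal $\gamma<\omega_1$, an infinite $Z\subseteq\omega$ and nonempty finite sets $W_N\subseteq\omega\setminus N$, $N\in Z$, with the following property. For every $\alpha>\gamma$, almost every $N\in Z$ and every $i<N$, there is $x\in X_i\cap W_N\cap b_\alpha$ such that $x\notin b_\beta$ whenever $\beta\in F_\alpha(x)$ and $\beta>\gamma$.
\end{lemma}

\begin{proof}
\textbf{Step 1: arrays.} Apply (f) to finite sets meeting more and more of the $X_i$. This gives $\delta_0$ such that $f_{\delta_0}$ takes every value infinitely often on every $X_i$. For $n\geq1$, an \emph{$n$-array} is a family $(x_{i,j}:i<n,\ j<2^n)$ with $x_{i,j}\in X_i\setminus n$ and $f_{\delta_0}(x_{i,j})=j$. We also regard it as a finite set. Choose an $n$-array $T_n=(x^n_{i,j})$ for each $n$. By \emph{thinning} we mean passing to a subsequence and restricting its $n$th term to an $n$-array. By (e), after thinning there is $\delta_1>\delta_0$ such that $\lambda_{\delta_1}$ is constant on each $T_n$.

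\textbf{Claim.} After further thinning, there is $\delta_2$ with the following property. Let $x\in T_n$ and $\xi,\eta\in F_{\delta_1}(n)$, and suppose that $|\Sigma_{f_\xi(x)}|\leq2^{n^2}$. If $S\subseteq\omega$ satisfies $A_{\delta_2}\setminus n\subseteq S$ and $B_{\delta_2}\cap S\subseteq n$, then $S\cap\lambda_\eta(x)\notin\Sigma_{f_\xi(x)}$.

To see this, consider for each $\xi<\delta_1$ and $i,j\in\omega$ the families $\Sigma_{f_\xi(x^n_{i,j})}$ as $n\to\infty$. By a diagonal thinning we may assume that either their sizes tend to infinity, or their sizes are eventually constant and their members, listed in some order, converge in the Cantor space $\mathcal P(\omega)$. Only countably many limits $\tau$ arise. Choose $\delta_2$ so that $(A_{\delta_2}\setminus\tau)\cup(B_{\delta_2}\cap\tau)$ is infinite for all of them.

Fix $n$, and consider only $\xi\in F_{\delta_1}(n)$, $i<n$ and $j<2^n$. These give finitely many limits $\tau$. Choose $k$ so that $(A_{\delta_2}\setminus\tau)\cup(B_{\delta_2}\cap\tau)$ meets $[n,k)$ for each of them. Then $S\cap k\neq\tau\cap k$ for all these $\tau$ and all $S$ as in the claim. Let $n'$ be large and let $x=x^{n'}_{i,j}$. Then $\lambda_\eta(x)\geq k$ for $\eta\in F_{\delta_1}(n)$. Moreover, either $|\Sigma_{f_\xi(x)}|>2^{n^2}$, or each member of $\Sigma_{f_\xi(x)}$ agrees below $k$ with one of these limits. So the restriction of $T_{n'}$ can serve as the new $T_n$, and the claim follows.

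\textbf{Step 2: labels.} Let $\xi^*$ be given by (f) for the sequence $(T_n)$. For $k\geq1$ and $\Sigma\subseteq\mathcal P(k)$, choose $T(k,\Sigma)$ among the $T_n$ with $n\geq k$ so that $\Sigma_{f_{\xi^*}(x)}=\Sigma$ for all $x\in T(k,\Sigma)$. Let $U_k=\bigcup_\Sigma T(k,\Sigma)$. By (e) there are $\eta^*>\xi^*$ and an infinite $K\subseteq\omega$ such that, for $k\in K$, the function $\lambda_{\eta^*}$ has a constant value $\ell_k\leq k$ on $U_k$. Note that $\ell_k\to\infty$.

\textbf{Step 3: colors.} A \emph{task} is a tuple $w=(i,N,m,u)$ with $i<N$, $m\leq N$, $u\subseteq F_{\eta^*}(N)$ and $|u|\leq m$. Fix a task $w$ and $k\geq N$. Assign to each $\Sigma\subseteq\mathcal P(k)$ a color $v<2^{m^2}$ such that the entries of $T(k,\Sigma)$ satisfy $\tp_{u,m}(x_{i,j})=v$ for at least $2^{N-m^2}$ indices $j<2^N$.

There is a color $v_k(w)$ such that every $s\subseteq k$ belongs to some $\Sigma$ of that color with $|\Sigma|\leq2^{m^2}$. Otherwise choose a counterexample $s_v$ for each color $v$. The family $\{s_v:v<2^{m^2}\}$ has some color $v$ and contains $s_v$, a contradiction.

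There are countably many tasks. So we may shrink $K$ until, for each $w$, the color $v_k(w)$ has a fixed value $v(w)$ for almost all $k\in K$. Choose $\varepsilon^*$ so that $f_{\varepsilon^*}$ takes every value infinitely often on $\{\ell_k:k\in K\}$. For each task $w=(i,N,m,u)$ pick $k(w)\in K\setminus N$ with
$$f_{\varepsilon^*}(\ell_{k(w)})=v(w)=v_{k(w)}(w).$$
Let $W_N$ be the union of the sets $U_{k(w)}$ over the finitely many tasks with second coordinate $N$. By (e), there is an infinite ordinal $\gamma$ above $\delta_0,\delta_1,\delta_2,\xi^*,\eta^*,\varepsilon^*$ for which
$$Z=\{N\geq1:E_\gamma\cap[N,\max W_N]=\emptyset\}$$
is infinite. Let $P=\{\delta_0,\delta_1,\delta_2,\xi^*,\eta^*,\varepsilon^*,\gamma\}$.

\textbf{Step 4: counting.} Let $\alpha>\gamma$, let $N\in Z$ be so large that $P\subseteq F_\alpha(N)$, and let $i<N$. Put $R=\{\beta\in F_\alpha(N):\beta>\gamma\}$. For $\beta\in R\cup\{\alpha\}$ we have $P\subseteq F_\beta(N)$ by (b), and so $E_\beta\setminus N\subseteq E_\gamma$ by (a). Hence $\lambda_\beta$ and $F_\beta$ are constant on $[N,\max W_N]$.

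Let $m=\lambda_\alpha(N)$ and $u=F_\alpha(N)\cap\eta^*$. By (b), $w=(i,N,m,u)$ is a task. Let $k=k(w)$. Choose $\Sigma\subseteq\mathcal P(k)$ of color $v(w)$ with $|\Sigma|\leq2^{m^2}$ and $A_\alpha\cap\ell_k\in\Sigma$. Let $T\subseteq X_i\cap W_N$ consist of the $2^N$ entries $x_{i,j}$, $j<2^N$, of $T(k,\Sigma)$. The triple $(\xi^*,\eta^*,\varepsilon^*)$ satisfies \eqref{one} at every point of $T$, and it satisfies \eqref{two} wherever $\tp_{u,m}$ equals $v(w)$. Therefore
$$|T\cap b_\alpha|\geq2^{N-m^2}.$$

Now let $\beta\in R$ and $l=\lambda_\beta(N)$, so that $l\leq N$. Consider $\xi,\eta,\varepsilon\in F_\beta(N)$ with $\xi<\eta$.

\emph{Case 1: $\eta<\delta_1$.} By (b), $\xi,\eta\in F_{\delta_1}(N)$. By (c), $A_{\delta_2}\setminus N\subseteq A_\beta$ and $B_{\delta_2}\cap A_\beta\subseteq N$. Since $T\subseteq T_n$ for some $n\geq N$, the claim shows that \eqref{one}, for $\beta$, fails at every point of $T$.

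\emph{Case 2: $\eta\geq\delta_1$.} Either $\eta=\delta_1$, or $\delta_1\in F_\eta(N)$ by (b). In both situations $E_\eta\setminus N\subseteq E_{\delta_1}$, so $\lambda_\eta$ is constant on $T$. Since $\delta_0\in F_\beta(N)\cap\eta$, condition \eqref{two} for $\beta$ prescribes the residue of $j=f_{\delta_0}(x_{i,j})$ modulo $2^l$. It therefore holds at no more than $2^{N-l}$ points of $T$.

There are at most $l^3$ triples, so (d) gives $|T\cap b_\beta|\leq l^3\,2^{N-l}<2^{N-m^2}/m$. As $|R|\leq m$, the sets $b_\beta$, $\beta\in R$, do not cover $T\cap b_\alpha$. Any uncovered point is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cocountable}]
Let $\{a_n:n\in\omega\}$ be the given family. For $\omega\leq\alpha<\omega_1$ put
$$a_\alpha=\{x\in b_\alpha:x\notin a_\beta\text{ for all }\beta\in F_\alpha(x)\}.$$
These sets have pairwise finite intersections, although some of them may be finite.

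\textbf{Claim.} Let $X_i$, $i\in\omega$, be infinite sets such that, for each $\beta$, the set $a_\beta\cap X_i$ is infinite for at most one $i$. Then $a_\alpha\cap\bigcup_iX_i$ is infinite for all large enough $\alpha$.

Take $\gamma$, $Z$ and $W_N$ from Lemma \ref{free}. For each $n$ choose $i_n$ so that $X_{i_n}\cap a_\beta$ is finite for all $\beta\in F_{\gamma+1}(n)$. Then choose $N_n\in Z$ greater than $n$, $i_n$ and all elements of these intersections. By (e) there is $\gamma'>\gamma+1$ such that $E_{\gamma'}\cap[n,\max W_{N_n}]=\emptyset$ for infinitely many $n$.

Fix $\alpha>\gamma'$. Let $n$ be one of these numbers, so large that $\gamma+1,\gamma'\in F_\alpha(n)$ and that Lemma \ref{free} applies to $\alpha$ and $N_n$. Let $x\in X_{i_n}\cap W_{N_n}\cap b_\alpha$ be the point it provides. By (a), $F_\alpha(x)=F_\alpha(n)$. Let $\beta$ belong to this set. If $\beta\leq\gamma$, then $\beta\in F_{\gamma+1}(n)$ by (b), and $x\notin a_\beta$ by the choice of $N_n$. If $\beta>\gamma$, then $x\notin b_\beta$, and $a_\beta\subseteq b_\beta$. Thus $x\in a_\alpha$. Since $x\geq n$, the claim is proved.

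Let $\cA$ consist of those $a_\alpha$ that are infinite. If an infinite set $X$ were almost disjoint from all of them, the claim would fail for the constant sequence $X_i=X$. So $\cA$ is MAD. Consequently, each positive set $X$ has infinite intersection with infinitely many distinct members $a_{\beta_i}$ of $\cA$. The claim, applied to $X_i=X\cap a_{\beta_i}$, shows that $X\cap a_\alpha$ is infinite for all but countably many $\alpha$. Taking $X=\omega$, we also see that $|\cA|=\omega_1$.
\end{proof}

\begin{corollary}\label{equiv}
Unless $\mathfrak s=\omega_1<\spr$, there is a pseudocompact MAD family of size $\omega_1$ if and only if $\mathfrak a=\omega_1$.
\end{corollary}

\begin{proof}
Suppose that $\mathfrak a=\omega_1$, so that $\mathfrak b=\omega_1$. If $\mathfrak s>\omega_1$, every MAD family of size $\omega_1$ is pseudocompact by \cite{CRfin}. Otherwise $\spr=\omega_1$, and Theorem \ref{main} applies. The converse is trivial.
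\end{proof}

The examples in Cohen and random extensions from \cite{RT,CRfin} can now be replaced by a single ground model family.

\begin{corollary}[CH]
There is a MAD family $\cA$ such that all powers of $\exp(\Psi(\cA))$ are pseudocompact in every forcing extension in which $\omega^\omega\cap V$ is nonmeager or dominating.
\end{corollary}

\begin{proof}
Run the construction with $\{g_\alpha:\alpha<\omega_1\}=\mathcal S=\omega^\omega$, and with a Hausdorff gap that remains a gap whenever $\omega_1$ is preserved \cite{Sc}. The extensions in question preserve $\omega_1$. In each of them $\omega^\omega\cap V$ is unbounded and still witnesses $\spr=\omega_1$, by the remarks following the definition of $\spr$. So (a)--(f), and with them the proofs above, remain valid there for the same sets $a_\alpha$.
\end{proof}

\begin{question}
Can the exceptional case be removed from Corollary \ref{equiv}?
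\end{question}

\section{A non-pseudocompact MAD family of size $\omega_1$}

We finish by showing that Proposition \ref{criterion} cannot be proved for all tight families of size $\omega_1$.

\begin{theorem}
It is consistent with $\mathfrak c=\omega_2$ that some tight MAD family of size $\omega_1$ is not pseudocompact.
\end{theorem}

\begin{proof}
Start with a model of $\diamondsuit$ and $2^{\omega_1}=\omega_2$. Let $C(n)=\{n\}\times(n+1)$. We work on $\Delta=\bigcup_nC(n)$ in place of $\omega$. A \emph{selector} is a partial function contained in $\Delta$. Fix $r:\omega_1\to\omega_1$ such that $r(0)=0$, $r(\delta)<\delta$ for $\delta>0$, and $r^{-1}\{\gamma\}$ is stationary for every $\gamma$.

\textbf{The family.} We recursively choose selectors $a_\delta$ and an increasing sequence of countable models $M_\delta\prec H(\omega_2)$. We require $M_\delta$ to contain $r$, $(a_\eta:\eta<\delta)$, $e_\delta$ (if $\delta>0$) and the $\delta$th term of a fixed $\diamondsuit$-sequence. In particular, every hereditarily countable set lies in some $M_\delta$.

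Consider triples $(t,n,v)$, where $t$ is a selector with $\dom t\subseteq n$ and $v\subseteq\delta$ is finite. An extension may increase $n$ and $v$, and may add to $t$ points $(k,j)$ with $k\geq n$ that satisfy, for all $\eta\in v$,
$$(k,j)\notin a_\eta,\qquad\text{and}\qquad k\notin\dom a_\eta\ \text{ if }r(\eta)=r(\delta).$$
Let $a_\delta$ be the selector given by an $M_\delta$-generic filter on this poset. The $a_\delta$ have pairwise finite intersections, and
\begin{equation}\label{three}
\dom a_\eta\cap\dom a_\delta\text{ is finite whenever }\eta\neq\delta\text{ and }r(\eta)=r(\delta).
\end{equation}

A \emph{$\gamma$-sequence} is a sequence $(I_l,t_l:l\in\omega)\in M_\gamma$ such that $I_l\subseteq\omega\setminus l$ is finite, $t_l$ is a selector with $\dom t_l\subseteq I_l$, and each $a_\eta$ with $\eta<\gamma$ meets only finitely many $t_l$.

\textbf{Claim.} Let $(I_l,t_l)$ be a $\gamma$-sequence, let $r(\delta)=\gamma$, and let $u\subseteq[\gamma,\omega_1)\setminus\{\delta\}$ be finite. Then there are infinitely many $l$ such that $t_l\subseteq a_\delta$ and $I_l\cap\dom a_\xi=\emptyset$ for all $\xi\in u$.

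For finite $w\subseteq[\gamma,\omega_1)$ let $Z_w=\{l:\forall\xi\in w\ \ I_l\cap\dom a_\xi=\emptyset\}$. By genericity, $Z\cap Z_{\{\xi\}}$ is infinite whenever $\xi\geq\gamma$ and $Z\in M_\xi$ is an infinite subset of $\omega$. Applying this to the elements of $w$ in increasing order, we see that $Z_w$ is infinite. Given a condition $(t,n,v)$ at stage $\delta$, let $w=(u\cap\delta)\cup(v\setminus\gamma)$. For large $l\in Z_w$ we may add $t_l$ to $t$, because $r(\eta)=\gamma$ implies $\eta\geq\gamma$. So $\{l\in Z_{u\cap\delta}:t_l\subseteq a_\delta\}$ is infinite. This set lies in $M_{\delta+1}$, and treating the elements of $u\setminus\delta$ in increasing order proves the claim.

For every $\gamma$ there is a $\gamma$-sequence in which each $t_l$ is a single point of $C(l)$, since $l$ selectors cannot cover $C(l)$. By the claim every $a_\delta$ is infinite. Let $\cA=\{a_\delta:\delta<\omega_1\}$.

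\textbf{The forcing.} We use a variant of eventually different forcing. A condition of $\mathbb P$ is a tuple $q=(n,D,(y_S)_{S\in D},u)$. Here $n\in\omega$, $D$ is a finite family of nonstationary subsets of $\omega_1$, each $y_S$ is a selector with domain $n$, and $u\subseteq\omega_1$ has size at most $n$. An extension may increase $n$, $D$, $u$ and the $y_S$, provided that for $S\in D$ the points added to $y_S$ avoid $a_\xi$ for every $\xi\in u\cap S$.

As $|C(k)|>|u|$ for $k\geq n$, one can always increase $n$ while keeping $D$ and $u$ fixed. A $\Delta$-system argument, applied to conditions with $2|u|\leq n$, shows that $\mathbb P$ is ccc. It has size $\omega_2$ and forces $\mathfrak c=\omega_2$. For each nonstationary $S$ in the ground model, it adds a selector $Y_S$ with domain $\omega$ that is almost disjoint from $a_\xi$ for all $\xi\in S$.

\textbf{$\cA$ is not pseudocompact in the extension.} Each $C(n)$ is an isolated point of the hyperspace, so it suffices to show that $C$ has no accumulation point. Suppose that $L$ is one. The sets $C(n)$ are disjoint, so $L\subseteq\cA$. Any two members of $L$ must both meet $C(n)$ for infinitely many $n$. By \eqref{three}, $r$ is injective on $\{\xi:a_\xi\in L\}$. This set is nonstationary by Fodor's lemma, and by the ccc it is contained in a nonstationary set $S$ of the ground model. Then $U=L\cup(\Delta\setminus Y_S)$ is open and $L\in U^+$, but no $C(n)$ belongs to $U^+$. This is a contradiction.

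\textbf{$\cA$ is tight, and hence MAD, in the extension.} Let $\dot X_i$, $i\in\omega$, be names which are forced to be positive. For $x\in\Delta$ choose a countable $P_{i,x}\subseteq\mathbb P$ such that $x\in\dot X_i$ holds exactly when the generic filter meets $P_{i,x}$. Let $S_j$, $j\in\omega$, be distinct nonstationary sets that include all those occurring in these conditions. Once each $S_j$ is replaced by its index $j$, the system $(P_{i,x})$ is hereditarily countable. By $\diamondsuit$, there is $\gamma>0$ above all ordinals in the $u$-parts of these conditions such that $M_\gamma$ contains both this system and $(S_j\cap\gamma:j\in\omega)$.

Let $\mathbb P_0$ consist of the conditions with $D\subseteq\{S_j:j\in\omega\}$ and $u\subseteq\gamma$. After the same replacement, $\mathbb P_0$ and its order belong to $M_\gamma$. Each $q\in\mathbb P$ has a restriction to $\mathbb P_0$, obtained by discarding the other elements of $D$ and $u$, and restriction preserves the order. Given $s\in\mathbb P_0$, $i\in\omega$ and $W\in\cI(\cA)$, there are therefore $x\notin W$ and an extension of $s$ in $\mathbb P_0$ that extends a member of $P_{i,x}$: find such an extension in $\mathbb P$ and restrict it.

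Work in $M_\gamma$ and fix $l$. There are finitely many pairs $(s,i)$ with $i<l$, $s\in\mathbb P_0$, $n^s=l$, $D^s\subseteq\{S_j:j<l\}$ and $u^s\subseteq e_\gamma[l]$. For each pair choose a point $x(s,i)$ and an extension $s_i\in\mathbb P_0$ of $s$ such that:
\begin{itemize}
\item $s_i$ extends a member of $P_{i,x(s,i)}$, and $n^{s_i}\geq|u^{s_i}|+l$;
\item $x(s,i)\notin a_\eta$ for all $\eta\in e_\gamma[l]$;
\item the points $x(s,i)$ have distinct first coordinates, all at least $l$.
\end{itemize}
Let $t_l$ be the set of these points. Let $I_l\subseteq\omega\setminus l$ be a finite set containing $\dom t_l$ and all the intervals $[l,n^{s_i})$. This defines a $\gamma$-sequence.

Choose $\delta\notin\bigcup_jS_j$ with $r(\delta)=\gamma$. We show that every $a_\delta\cap\dot X_i$ is forced to be infinite. Let $q\in\mathbb P$ and $i\in\omega$. By the claim, there are arbitrarily large $l$ such that $t_l\subseteq a_\delta$ and $I_l\cap\dom a_\xi=\emptyset$ for all $\xi\in u^q\setminus(\gamma\cup\{\delta\})$. Take such an $l$. Extend $q$ to $q'$ with $n^{q'}=l$ without changing $D^q$ or $u^q$, and let $s$ be the restriction of $q'$ to $\mathbb P_0$. If $l$ is large, then $(s,i)$ is one of the pairs considered above.

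The conditions $s_i$ and $q'$ are compatible. Indeed, let $S\in D^s$ and $\xi\in u^q\cap S$, so that $\xi\neq\delta$. The points that $s_i$ adds to $y_S$ avoid $a_\xi$. For $\xi<\gamma$ this holds because $s_i$ extends $s$, and for $\xi\geq\gamma$ it holds because their first coordinates lie in $I_l$. So we get a common extension by prolonging the remaining selectors of $q'$ to length $n^{s_i}$, avoiding $a_\xi$ for $\xi\in u^q$, and taking $u^{s_i}\cup u^q$ as the last coordinate. This extension forces $x(s,i)\in a_\delta\cap\dot X_i$, and the first coordinate of $x(s,i)$ is at least $l$. As $q$ was arbitrary and $l$ can be arbitrarily large, the proof is complete.
\end{proof}

\end{document}
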